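\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{A short proof of the Caprace--M\"uhlherr theorem\\ on isomorphisms of Kac-Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{theo_intro}{Theorem}
\newtheorem*{cor_intro}{Corollary}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\maketitle

\begin{abstract}
Caprace and M\"uhlherr proved that an isomorphism between non-spherical Kac-Moody groups over fields with at least four elements respects the twin root data, provided it sends bounded subgroups to bounded subgroups. We give a short proof. We first show that the two standard tori are conjugate, and then identify the root subgroups by counting chambers. We need neither a classification of the maximal bounded subgroups nor the isomorphism theorems of Steinberg and Borel--Tits.
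\end{abstract}

\section{Introduction}

A Kac-Moody group $G$ over a field, in the sense of Tits \cite{Ti87}, comes with a family of root subgroups $(U_\alpha)_{\alpha\in\Phi}$, and together they form a twin root datum. The isomorphism problem asks whether this datum is determined by the abstract group $G$. For Chevalley groups it was settled by Steinberg \cite{St68} and by Borel and Tits \cite{BT73}, and for Kac-Moody groups over algebraically closed fields by Caprace and M\"uhlherr \cite{CM05}. Call a subgroup of $G$ \textbf{bounded} if it lies in a finite type parabolic subgroup of each sign. Our purpose is to give a short proof of the main result of \cite{CM06}.

\begin{theo_intro}
Let $G$ and $G'$ be Kac-Moody groups of non-spherical type over fields with at least four elements, and let $\D$ and $\D'$ be their twin root data. If $\xi:G\to G'$ is an isomorphism under which the image of every bounded subgroup is bounded, then $\xi$ induces an isomorphism of $\D$ to $\D'$.
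\end{theo_intro}

The conclusion is spelled out in Section~\ref{sect:KM}. The Cartan matrices may be decomposable or non-symmetrizable, the fields may be imperfect, and nothing is assumed about $\xi^{-1}$. Over finite fields the hypothesis on $\xi$ always holds.

\begin{cor_intro}
Every isomorphism between infinite Kac-Moody groups over finite fields with at least four elements induces an isomorphism of their twin root data.
\end{cor_intro}

The proof in \cite{CM06} classifies the maximal bounded subgroups, which are of two kinds, and separates the two kinds by a group theoretic property. It then applies the theorems of Steinberg and Borel--Tits to Levi factors, and concludes with a reduction theorem from \cite{CM05}. Caprace later removed the boundedness hypothesis in the memoir \cite[Theorem A]{Ca09}; we do not reprove that stronger statement. For almost split groups and for the field with two elements, see \cite{Ha11} and \cite{Bi25}.

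We use none of these results. The main step is to prove directly that the two standard tori are conjugate. Over finite fields this follows from Sylow's theorem. Over infinite fields, the determinant of the action of one torus on the Lie algebra of the Zariski closure of a root subgroup forces this torus to share a large subgroup with a conjugate of the other. Once the tori agree, a root subgroup of $\D$ fixes exactly half of the chambers in a finite apartment of $\D'$, and this places it in a root subgroup of $\D'$. Non-sphericity serves only to compare the characteristics of two finite fields, so over infinite fields the proof covers split reductive groups as well.

Several ideas come from earlier work. The use of diagonalizable subgroups fixing a single twin apartment is from \cite{CM05} and \cite{Ca09}. Lemmas~\ref{lem:finite} and~\ref{lem:char} follow Section~6 of \cite{CM06}, and the use of maximal finite subgroups is also from that paper. Sylow subgroups and Zariski closures of root subgroups are the basic tools of \cite{St68} and \cite{BT73} respectively. Lemma~\ref{lem:bases} is the conjugacy theorem for root bases of Kac \cite[Proposition 5.9]{Kac}, H\'ee \cite{Hee} and Howlett--Rowley--Taylor \cite{HRT}; we include a proof.

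Section~\ref{sect:prelim} collects the structure theory and some elementary lemmas. Tori are treated in Section~\ref{sect:tori} and root subgroups in Section~\ref{sect:roots}. The theorem and its corollary are deduced in Section~\ref{sect:end}.

\section{Preliminaries}\label{sect:prelim}

We refer to \cite{AB08} and \cite{Re02} for twin buildings and Kac-Moody groups, and to \cite{Bo91} for algebraic groups.

\subsection{Coxeter groups}

Let $(W,S)$ be a Coxeter system, always of finite rank, with length function $\ell$. A subset $J\subseteq S$ is \textbf{spherical} if $W_J=\langle J\rangle$ is finite, and the cosets $wW_J$ are then the spherical residues of $W$. Let $E$ be the geometric representation, with bilinear form $(\cdot,\cdot)$, root system $\Phi$, simple roots $\alpha_s$ and reflections $s_\alpha$. Recall that $W$ is discrete in $GL(E)$ and that each finite subgroup of $W$ stabilizes a spherical residue \cite[Chapter V, \S4]{Bou}.

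\begin{lem}\label{lem:maxfinite}
If $J$ is maximal spherical, then $W_J$ is a maximal finite subgroup of $W$. A maximal finite subgroup stabilizes exactly one spherical residue, and is its full stabilizer.
\end{lem}

\begin{proof}
Let $J$ be maximal spherical and suppose that $W_J$ stabilizes a spherical residue $wW_I$, with shortest element $w$ and longest element $x$. For $s\in J$ we have $\ell(sw)>\ell(w)$ and $\ell(sx)<\ell(x)$. If $w\neq1$, choose $t\in S$ with $\ell(tw)<\ell(w)$. Then $t\notin J$ and $\ell(tx)<\ell(x)$. Since the descent set of $x$ is spherical, this contradicts the maximality of $J$. Hence $w=1$ and $I=J$. Both assertions follow, as every finite subgroup lies in a conjugate of some $W_J$ with $J$ maximal spherical.
\end{proof}

\begin{lem}\label{lem:bases}
Let $\Pi\subseteq\Phi$ be a set of roots whose reflections are distinct and form a Coxeter generating set $S_1$ of $W$. For distinct $\alpha,\beta\in\Pi$, assume that $(\alpha,\beta)=-\cos(\pi/m)$ if $s_\alpha s_\beta$ has finite order $m$, and that $(\alpha,\beta)\leq-1$ otherwise. Then, up to a sign on each irreducible component, $\Pi$ is $W$-conjugate to the set of simple roots.
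\end{lem}

\begin{proof}
For $s\in S$ there is a homomorphism $W\to\{\pm1\}$ whose value on a reflection is $-1$ exactly when that reflection is conjugate to $s$. It is nontrivial on $S_1$, so $s$ is conjugate to an element of $S_1$. Thus $S$ and $S_1$ define the same reflections, and $\Phi=W\Pi$. The span of $\Pi$ is $W$-invariant, hence equal to $E$. So $|S_1|\geq|S|$, with equality by symmetry, and $\Pi$ is a basis of $E$.

Let $C$ and $C_1$ be the closed cones spanned by the simple roots and by $\Pi$. Put $P=\Phi\cap C$ and $P_1=\Phi\cap C_1$. By \cite[Proposition 4.2.5]{BB} we have $\Phi=P_1\sqcup-P_1$, so $s_\gamma$ permutes $P_1\setminus\{\gamma\}$ for $\gamma\in\Pi$. The components of either diagram correspond to the irreducible components of $\Phi$, so we may assume both diagrams connected.

If $P_1\setminus P$ is nonempty, it contains some $\gamma\in\Pi$, and replacing $\Pi$ by $s_\gamma\Pi$ removes $\gamma$ from it. We are therefore done if $P_1\setminus P$ is finite or, using $-\Pi$, if $P_1\cap P$ is finite. Suppose that both sets are infinite.

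Fix a norm on $E$. By a \emph{limit} of a set of roots we mean a positive multiple of a vector $x=\lim\gamma_n/\|\gamma_n\|$, where the $\gamma_n$ are distinct roots in that set. Here $\|\gamma_n\|\to\infty$ because $W$ is discrete, so $(x,x)=0$. Each $w\in W$ changes the sign of only finitely many roots, so the limits of $P$ form a $W$-invariant subset of $C$. If $x$ and $y$ are limits of $P$, then $(x,y)\leq0$. Indeed, let $h$ be a linear form which is positive on $C\setminus\{0\}$. Then
$$0\leq h(s_{\gamma_n}y)=h(y)-2(\gamma_n,y)h(\gamma_n),$$
and it suffices to divide by $\|\gamma_n\|^2$ and pass to the limit. The same statements hold for $P_1$.

Now let $x$ be a limit of $P_1\cap P$ and $y$ a limit of $P_1\setminus P$. Then $-y$ is a limit of $P$, so $(x,wy)=0$ for all $w\in W$. If $y$ is not in the radical of the form, then the span of $Wy$ contains one simple root, hence all of them. So one of $x,-y\in C$ lies in the radical; write it as $z=\sum z_s\alpha_s$. All $z_s$ are positive because the diagram is connected. For $v=\sum v_sz_s\alpha_s$ we have
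$$(v,v)=-\tfrac12\sum_{s\neq t}(\alpha_s,\alpha_t)z_sz_t(v_s-v_t)^2,$$
so every isotropic vector is a multiple of $z$. Thus $-y$ is a positive multiple of $x$. This is absurd, since $x$ and $y$ both lie in $C_1$.
\end{proof}

\subsection{Kac-Moody groups}\label{sect:KM}

\subsubsection{Notation}

Let $G$ be a Kac-Moody group over a field $K$ with $|K|\geq4$, and let $\D=(G,(U_\alpha)_{\alpha\in\Phi})$ be its twin root datum, of type $(W,S)$. Let $T=\bT(K)$ be the standard split torus and $(B_+,B_-,N)$ the twin $BN$-pair, so that $B_\pm\cap N=T$ and $N/T=W$. Since $W$ acts faithfully on the root lattice, it is residually finite and its abelian subgroups are finitely generated \cite[Chapter 2]{Se83}.

The torus acts on $U_\alpha\cong K$ through a character, also denoted by $\alpha$, and $\alpha(\alpha^\vee(a))=a^2$ for $a\in K^\times$. In particular $\alpha(T)\neq1$ and $[T,U_\alpha]=U_\alpha$. For spherical $J$, let $L_J$ be generated by $T$ and the $U_\alpha$ with $s_\alpha\in W_J$, and let $U_J$ be generated by those $U_\alpha$ for which $\alpha$ is moreover positive. The group $L_J$ is the group of $K$-points of a split reductive group, and $TU_J$ is that of a Borel subgroup.

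Let $(\Delta_+,\Delta_-)$ be the twin building, $c_\pm$ the chambers fixed by $B_\pm$, and $\Sigma=\Sigma_+\cup\Sigma_-$ the twin apartment containing them. Its stabilizer is $N$. We regard a root $\alpha$ as a twin root of $\Sigma$: it contains $wc_+$ if $w^{-1}\alpha$ is positive, and $wc_-$ otherwise. The chambers of $\Sigma$ fixed by a nontrivial element of $U_\alpha$ are exactly those of $\alpha$. If $(\alpha,\beta)\geq1$, the two roots are nested, that is, $\alpha\cap\Sigma_\epsilon\subseteq\beta$ for some sign $\epsilon$.

\subsubsection{Isomorphisms of twin root data}

Let $\D'=(G',(U'_\beta))$ be a second twin root datum, of type $(W',S')$. An isomorphism $\xi:G\to G'$ \textbf{induces an isomorphism} of $\D$ to $\D'$ if there are an isomorphism $\pi:(W,S)\to(W',S')$, an element $g\in G'$ and signs $\epsilon_\alpha$, constant on each irreducible component of $\Phi$, such that
$$g\,\xi(U_\alpha)\,g^{-1}=U'_{\epsilon_\alpha\pi(\alpha)}\qquad\text{for all }\alpha\in\Phi.$$

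\subsubsection{Regular subgroups}

A subgroup $\Gamma\leq T$ is \textbf{regular} if $\alpha(\Gamma)\neq1$ for all $\alpha\in\Phi$. For instance, $T$ is regular.

\begin{lem}\label{lem:regular}
If $\Gamma$ is regular, then every residue stabilized by $\Gamma$ meets $\Sigma$, and $N_G(\Gamma)\leq N$.
\end{lem}

\begin{proof}
A panel meeting $\Sigma$ is a projective line on which $T$ acts through a root, so $\Gamma$ fixes only two of its chambers. If $\Gamma$ fixes a chamber of $\Delta_\pm$, it fixes a minimal gallery from $c_\pm$ to that chamber, and this gallery cannot leave $\Sigma$. So $\Sigma$ is the set of fixed chambers of $\Gamma$, whence $N_G(\Gamma)\leq N$. A residue stabilized by $\Gamma$ contains a fixed chamber, namely the projection of $c_\pm$.
\end{proof}

\subsection{Bounded subgroups}\label{sect:bounded}

A subgroup is bounded when it stabilizes spherical residues $R_+\subseteq\Delta_+$ and $R_-\subseteq\Delta_-$. By the Bruhat--Tits fixed point theorem, this holds if and only if its orbits in $\Delta_+$ and $\Delta_-$ are bounded \cite[Theorem 10.2.2]{Re02}. In particular, finite subgroups are bounded, and a bounded subgroup of $N$ has finite image in $W$.

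Put $Q=\Stab_G(R_+)\cap\Stab_G(R_-)$. After conjugation we may assume that $R_+$ and $R_-$ meet $\Sigma$. Let $\Psi$ be the finite set of roots meeting both residues, and put $\Psi_0=\Psi\cap-\Psi$. Then $U_\alpha\leq Q$ for $\alpha\in\Psi$, and $U_\alpha\cap Q=1$ otherwise. We use the following standard facts.

\begin{description}
\item[(B1)] We have $Q=L\ltimes V$, where $L=\langle T,U_\alpha\mid\alpha\in\Psi_0\rangle$ is $N$-conjugate to some $L_J$ with $J$ spherical, and $V$ is the product of the $U_\alpha$ with $\alpha\in\Psi\setminus\Psi_0$ \cite[6.3.4]{Re02}. If the residues are opposite, then $Q=L$. If they are chambers $x_+,x_-$, we write $V=U(x_+,x_-)$. This group has a $T$-invariant normal series whose quotients are $T$-isomorphic to root subgroups, and the length of the series is the length of the codistance of $x_+$ and $x_-$.

\item[(B2)] The adjoint representation $\Ad$ of $G$ on $\mathcal U\otimes K$, where $\mathcal U$ is the $\Z$-form of the enveloping algebra, is functorial in the ring $K$. The torus acts diagonally, the roots are among its weights, and $r\in K\cong U_\alpha$ acts by the locally finite sum $\sum r^n(\ad e_\alpha)^n/n!$. Over a field, the kernel of $\Ad$ lies in $T$ \cite[Theorem 9.5.3 and \S9.6]{Re02}.

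\item[(B3)] We have $Q=\bQ(K)$ for a connected linear algebraic $K$-group $\bQ=\bL\ltimes\bV$, with $\bL$ reductive, $\bV$ unipotent and $\bT$ a maximal torus, and $\Ad$ restricts to a rational representation of $\bQ$. If a Borel subgroup of $\bQ$ contains $\bT$, then the $K$-points of its unipotent radical form a group $U(x_+,x_-)$ with $x_\pm\in R_\pm\cap\Sigma$.
\end{description}

Here is how (B3) follows from (B1) and (B2); compare \cite[\S10.3]{Re02}. Let $\bL$ be the split reductive group with torus $\bT$ and roots $\Psi_0$, and let $\bV$ be the unipotent group attached in \cite{Ti87} to the nilpotent set $\Psi\setminus\Psi_0$. By the defining relations of $G$, the torus and the root subgroups of $\bL$ act on $\bV$ by $K$-morphisms. Hence so does the big cell, and by translation so does $\bL$. The same argument shows that $\Ad$ is rational on $\bQ$. A Borel subgroup containing $\bT$ corresponds to a positive system in $\Psi_0$, and this system together with $\Psi\setminus\Psi_0$ is the set of roots containing a pair of chambers $x_\pm\in R_\pm\cap\Sigma$.

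Finally, every split torus of $\bQ$ is conjugate into $\bT$ by an element of $Q$. Indeed, the maximal split tori of a smooth connected affine $K$-group are conjugate under its $K$-points \cite[Theorem C.2.3]{CGP}.

\subsection{Zariski density}

\begin{lem}\label{lem:field}
Let $n\geq1$. A subring $F\subseteq K$ containing all $n$-th powers is a field. If $F$ is finitely generated as a ring, then $K$ is finite.
\end{lem}

\begin{proof}
We have $a^{-1}=a^{n-1}(a^{-1})^n$. A field which is finitely generated as a ring is finite, and the map $a\mapsto a^n$ has finite fibres.
\end{proof}

\begin{lem}\label{lem:dense}
Assume that $K$ is infinite.
\begin{itemize}
\item[(i)] If $\bS$ is a split $K$-torus and $\Lambda\leq\bS(K)$ has finitely generated quotient, then $\Lambda$ is Zariski dense in $\bS$.
\item[(ii)] If $H\leq N$ has finite image in $W$ and centralizes a Zariski dense subgroup of $T$, then $H\leq T$.
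\item[(iii)] Let $Q$ be as in Section~\ref{sect:bounded}, and let $U\leq Q$ be a solvable subgroup with $[T_0,U]=U$ for some Zariski dense subgroup $T_0\leq T$. Then $T$ normalizes the closure of $U$ in $\bQ$, and $U\leq U(x_+,x_-)$ for some $x_\pm\in R_\pm\cap\Sigma$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Otherwise a nontrivial character $\chi$ is trivial on $\Lambda$. Then $\chi(\bS(K))$ is finitely generated and contains the $n$-th powers in $K^\times$ for some $n\geq1$, contrary to Lemma~\ref{lem:field}.

(ii) The group $H$ stabilizes two opposite spherical residues meeting $\Sigma$. So it lies in a reductive group $\bL$, in which $\bT$ is its own centralizer.

(iii) The closure $\bU$ of $U$ is solvable and is normalized by $T_0$, hence by $\bT$. The group $[\bT,\bU]$ is closed and connected and contains $U$, so it equals $\bU$. Thus $\bT\bU$ is connected and solvable. It lies in a Borel subgroup, whose unipotent radical contains $[\bT,\bU]$. Now apply (B3).
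\end{proof}

\section{Conjugacy of the tori}\label{sect:tori}

\subsection{The setting}

From now on $G$, $G'$ and $\xi$ are as in the theorem, and we identify $G$ with $G'$ by means of $\xi$. Thus $G$ carries two twin root data $\D$ and $\D'$, over fields $K$ and $K'$, and \emph{every $\D$-bounded subgroup is $\D'$-bounded}. Objects attached to $\D'$ carry a prime. We are free to replace $\D'$ by a conjugate. The aim of this section is the following result.

\begin{prop}\label{prop:tori}
The tori $T$ and $T'$ are conjugate in $G$.
\end{prop}

\begin{lem}\label{lem:finite}
The fields $K$ and $K'$ are both finite or both infinite.
\end{lem}

\begin{proof}
If $K'$ is finite, then $\D'$-bounded subgroups are finite by (B1), so $U_\alpha\cong K$ is finite. If $K$ is finite, then $G$ is finitely generated, being generated by $T$ and the $U_{\pm\alpha_s}$. By (B2), the group $\Ad'(G)$ then preserves $\mathcal U'\otimes F$ for a finitely generated subring $F\subseteq K'$. For a root $\beta\in\Phi'$ and a nonzero $a\in K'$, the element $\beta^\vee(a)$ acts on the weight space of $\beta$ as multiplication by $a^2$. So $a^2\in F$, and $K'$ is finite by Lemma~\ref{lem:field}.
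\end{proof}

\subsection{Finite ground fields}\label{sect:finite}

Assume that $K$ and $K'$ are finite, and let $p$ be the characteristic of $K$. The bounded subgroups for either datum are exactly the finite ones.

\begin{lem}\label{lem:char}
The field $K'$ has characteristic $p$.
\end{lem}

\begin{proof}
Since $W$ is infinite, the $p$-groups $U(x_+,x_-)$ have unbounded order. If $K'$ had another characteristic, (B1) would embed each of them in one of the finitely many finite groups $L'_{J'}$.
\end{proof}

\begin{lem}\label{lem:maxlevi}
If $J$ is maximal spherical, then $L_J$ is a maximal finite subgroup of $G$.
\end{lem}

\begin{proof}
A finite subgroup containing $L_J$ stabilizes spherical residues $R_+$ and $R_-$. They meet $\Sigma$ by Lemma~\ref{lem:regular}, and $W_J$ stabilizes $R_\pm\cap\Sigma$. By Lemma~\ref{lem:maxfinite} they are the $J$-residues of $c_+$ and $c_-$, whose common stabilizer is $L_J$.
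\end{proof}

Recall that in the finite reductive group $L_J$, the subgroup $U_J$ is a Sylow $p$-subgroup with normalizer $TU_J$. It meets the opposite Sylow subgroup trivially, so $L_J$ has no nontrivial normal $p$-subgroup.

\begin{proof}[Proof of Proposition~\ref{prop:tori} for finite fields]
Let $J$ be maximal spherical. By Lemma~\ref{lem:maxlevi}, $L_J$ equals a group $Q'=L'\ltimes V'$ as in (B1). The normal $p$-subgroup $V'$ must be trivial, so after conjugation $L_J=L'_{J'}$ for some $J'$. By Sylow's theorem we may also assume $U_J=U'_{J'}$. Then $T$ and $T'$ are complements to $U_J$ in its normalizer, so they are conjugate by the Schur--Zassenhaus theorem.
\end{proof}

\subsection{Infinite ground fields}

Assume that $K$ and $K'$ are infinite. All Zariski closures below are taken in the $K'$-groups $\bQ'$ provided by (B3) for $\D'$ and its conjugates.

\begin{lem}\label{lem:det}
For each $\alpha\in\Phi$ there is a subgroup $\Lambda_\alpha\leq T$ which is conjugate into $T'$ and such that $\alpha(\Lambda_\alpha)$ is infinite.
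\end{lem}

\begin{proof}
The group $TU_\alpha$ is $\D$-bounded, so it lies in some $Q'=\bQ'(K')$. The closures $\bH$ of $T$ and $\bU$ of $U_\alpha$ are commutative $K'$-groups, $\dim\bU>0$, and $\bH$ normalizes $\bU$. Let $\chi$ be the determinant of the action of $\bH$ on $\Lie\bU$. We claim that $\chi(T)$ is infinite.

Conjugation by the elements of $T$ generates a subring $F$ of $\End(\bU)$. By density $F$ acts faithfully on $U_\alpha$, so we may identify it with the infinite subring of $K$ generated by $\alpha(T)$. Differentiation gives a ring homomorphism $\rho:F\to\End(\Lie\bU)$ with $\chi(t)=\det\rho(\alpha(t))$ for $t\in T$. Suppose that $\chi(T)$ has finite order $n$, and put $f(a)=(\det\rho(a))^{2n}$. Then $f(0)=0$, while $f(a)=1$ for $a\neq0$ because $a^2\in\alpha(T)$. On the other hand, $f$ is the additive map $\rho$ followed by a polynomial of degree $d=2n\dim\bU$. So its differences of order $d+1$ vanish:
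$$\sum_{I\subseteq\{0,\dots,d\}}(-1)^{|I|}f\Big(\sum_{i\in I}a_i\Big)=0\qquad(a_0,\dots,a_d\in F).$$
Since $F$ is infinite, we can choose the $a_i$ so that no nonempty subsum is zero. The left side then equals $-1$, a contradiction.

Thus the $K'$-character $\chi$ is nontrivial on $\bH^\circ$. It is trivial on unipotent elements and on anisotropic tori, so it is nontrivial on the maximal split torus $\bS$ of $\bH^\circ$. The subgroup $\bS(K')$ of $G$ centralizes $T$, hence lies in $N$ by Lemma~\ref{lem:regular}. Its image in $W$ is abelian, hence finitely generated. By Lemma~\ref{lem:dense}(i), the group $\Lambda_\alpha=\bS(K')\cap T$ is dense in $\bS$. Therefore $\chi(\Lambda_\alpha)$ is infinite, and so is $\alpha(\Lambda_\alpha)$. Finally, $\Lambda_\alpha$ is conjugate into $T'$ because $\bS$ is split.
\end{proof}

\begin{lem}\label{lem:inclusion}
After replacing $\D'$ by a conjugate, we have $T\leq T'\leq N$.
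\end{lem}

\begin{proof}
The groups $\Lambda_\alpha$ commute with each other and act diagonalizably under $\Ad'$. So the subgroup $\Gamma\leq T$ which they generate is diagonalizable over $K'$ in this representation. Choose $\bQ'$ containing $T$, and let $\bS$ be the identity component of the closure of $\Gamma$. On each finite-dimensional $\bQ'$-submodule, $\bS$ acts through a split torus. The unipotent elements and the anisotropic subtori of $\bS$ therefore lie in the kernel of $\Ad'$. That kernel is contained in a split torus by (B2), so they are trivial. Thus $\bS$ is a split torus, and after conjugation a subgroup $\Gamma_0$ of finite index in $\Gamma$ lies in $T'$.

By Lemma~\ref{lem:det}, $\Gamma_0$ is regular for $\D$, so its centralizer lies in $N$. It is also regular for $\D'$. Otherwise $N$ would contain a group $\langle U'_\beta,U'_{-\beta}\rangle$, isomorphic to $SL_2(K')$ or $PSL_2(K')$. Such a group is non-abelian and has no proper subgroup of finite index, whereas $T$ is abelian and $N/T$ is residually finite.

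Lemma~\ref{lem:regular} now gives $T'\leq N$ and $T\leq N'$. The group $T'/(T\cap T')$ is an abelian subgroup of $W$, so $T\cap T'$ is dense in $\bT'$ by Lemma~\ref{lem:dense}(i). As $T$ is $\D'$-bounded, it has finite image in $W'$. Lemma~\ref{lem:dense}(ii), applied to $\D'$, yields $T\leq T'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tori} for infinite fields]
We may assume $T\leq T'\leq N$. Then $T'/T$ is finitely generated and $T$ is dense in $\bT'$. By Lemma~\ref{lem:dense}(ii), applied to $\D$, it suffices to show that $T'/T$ is finite. Only the identity of $W$ fixes all simple roots, so it is enough to show that the $T'$-orbit of each $\alpha\in\Phi$ is finite.

Let $M$ be the group generated by the $T'$-conjugates of $U_\alpha$, which are root subgroups of $\D$. The group $TU_\alpha$ stabilizes spherical residues of $\D'$ of both signs, and these meet $\Sigma'$ by Lemma~\ref{lem:regular}. By Lemma~\ref{lem:dense}(iii), $M$ lies in the closure of $U_\alpha$, hence is abelian, and $M$ lies in some $U'(x_+,x_-)$.

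Let $F\subseteq A$ be the subrings of $\End(M)$ generated by $T$ and by $T'$. Since $T'$ is abelian, $F$ is isomorphic to the subring of $K$ generated by $\alpha(T)$. So $F$ is a field by Lemma~\ref{lem:field}, and $A$ is a finitely generated commutative $F$-algebra. By the same lemma, for each $\beta\in\Phi'$ the kernel of the ring homomorphism $\Z[T']\to K'$ defined by $\beta$ is a maximal ideal. Intersecting $M$ with the normal series in (B1), we see that a finite product of these maximal ideals annihilates $M$. Hence $A$ has Krull dimension zero, and is therefore finite-dimensional over $F$.

Let $t_1,\dots,t_k\in T'$ span $A$ over $F$. Then $M$ is the product of the $k$ root subgroups $t_iU_\alpha t_i^{-1}$, so it has bounded orbits in $\Delta_+$ and $\Delta_-$. The same holds for the group $TM$, which therefore stabilizes spherical residues $R_+$ and $R_-$ meeting $\Sigma$. Every root in the $T'$-orbit of $\alpha$ meets both residues, and there are only finitely many such roots.
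\end{proof}

\section{Root subgroups}\label{sect:roots}

In this section we compare the two families of root subgroups. By Proposition~\ref{prop:tori} we may assume $T=T'$. Then $N=N_G(T)=N'$, so $W=N/T$ has the two Coxeter generating sets $S$ and $S'$.

\begin{prop}\label{prop:roots}
For each $\alpha\in\Phi$ there is a unique $\alpha'\in\Phi'$ with $U_\alpha\leq U'_{\alpha'}$. The map $\alpha\mapsto\alpha'$ is $W$-equivariant and $s_{\alpha'}=s_\alpha$. For distinct $s,t\in S$ we have $(\alpha_s',\alpha_t')=-\cos(\pi/m)$ if $st$ has finite order $m$, and $(\alpha_s',\alpha_t')\leq-1$ otherwise.
\end{prop}

\begin{proof}
Distinct root subgroups of $\D'$ intersect trivially. So $\alpha'$ is unique if it exists, and equivariance follows. It suffices to construct $\alpha'$ when $s_\alpha\in W_J$ for a maximal spherical $J\subseteq S$.

The group $L_J$ stabilizes spherical residues $R'_+$ and $R'_-$ of $\D'$. They meet $\Sigma'$ by Lemma~\ref{lem:regular}, and $W_J$ is a maximal finite subgroup of $W$. By Lemma~\ref{lem:maxfinite} for $(W,S')$, the two residues are opposite and $W_J$ acts simply transitively on $X=R'_+\cap\Sigma'$. Thus $L_J$ lies in their common stabilizer $L'$, a split reductive group with building $R'_+$ and apartment $X$.

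The group $U_J$ fixes a chamber $x\in X$. Over infinite fields this is Lemma~\ref{lem:dense}(iii). Over finite fields we have $L_J=L'$ by Lemma~\ref{lem:maxlevi}. So the normalizer $TU_J$ of the Sylow subgroup $U_J$ is the stabilizer in $L'$ of a chamber of $R'_+$, and this chamber lies in $X$ by Lemma~\ref{lem:regular}.

Let $s_\alpha\in W_J$. If $w\in W_J$ and $wc_+\in\alpha$, then $U_\alpha\leq wU_Jw^{-1}$, so $U_\alpha$ fixes $wx$. Hence $U_\alpha$ fixes at least half of the chambers of $X$. It does not fix all of them, because the pointwise stabilizer of $X$ in $L'$ is $T$. Its fixed set in $X$ is convex, and is therefore contained in a half-apartment $X\cap\alpha'$ with $\alpha'\in\Phi'$. By counting, the fixed set equals this half-apartment:
\begin{equation}\label{eq:half}
X\cap\alpha'=\{wx\mid w\in W_J,\ wc_+\in\alpha\}.
\end{equation}
The pointwise stabilizer of $X\cap\alpha'$ in $L'$ is $TU'_{\alpha'}$, so $U_\alpha=[T,U_\alpha]\leq U'_{\alpha'}$. By (\ref{eq:half}) we have $(-\alpha)'=-\alpha'$. Thus $s_\alpha$ has a representative in $\langle U'_{\alpha'},U'_{-\alpha'}\rangle$, which forces $s_\alpha=s_{\alpha'}$.

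Suppose that $st$ has finite order $m$, and choose $J$ containing $s$ and $t$. By (\ref{eq:half}), the proportion of the chambers of $X$ which lie in $\alpha_s'\cap\alpha_t'$ is $1/(2m)$. The chambers of a finite reflection group are congruent, so these two half-spaces meet at the angle $\pi/m$. This means that $(\alpha_s',\alpha_t')=-\cos(\pi/m)$.

Suppose that $st$ has infinite order, so that $|(\alpha_s',\alpha_t')|\geq1$. The group $\langle T,U_{\alpha_s},U_{-\alpha_t}\rangle$ fixes $tc_+$ and $sc_-$, so it is bounded. Hence it stabilizes spherical residues $R'_+$ and $R'_-$ of $\D'$. These meet $\Sigma'$, and by Section~\ref{sect:bounded} each of them meets both $\alpha_s'$ and $-\alpha_t'$. If $(\alpha_s',\alpha_t')\geq1$, then $\alpha_s'\cap\Sigma'_\epsilon\subseteq\alpha_t'$ for some sign $\epsilon$. Then $R'_\epsilon$ meets all four roots $\pm\alpha_s',\pm\alpha_t'$, so $R'_\epsilon\cap\Sigma'$ is stabilized by the infinite group $\langle s,t\rangle$. This is impossible, and hence $(\alpha_s',\alpha_t')\leq-1$.
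\end{proof}

\section{Isomorphisms of Kac-Moody groups}\label{sect:end}

We can now prove the results stated in the introduction.

\begin{theo}
The isomorphism $\xi$ induces an isomorphism of $\D$ to $\D'$.
\end{theo}

\begin{proof}
We keep the notation of Section~\ref{sect:roots}. Root subgroups from different irreducible components commute. So exchanging $U'_\beta$ and $U'_{-\beta}$ for all $\beta$ in some components of $\Phi'$ gives another twin root datum, with the same groups $T$ and $N$. Neither this operation nor conjugation affects the statement to be proved.

By Proposition~\ref{prop:roots}, Lemma~\ref{lem:bases} applies to $(W,S')$ and the set $\{\alpha_s'\mid s\in S\}$. After such a change of signs and a conjugation by an element of $N$, we may therefore assume that the $\alpha_s'$ are the simple roots of $\D'$. Then $S=S'$, and by equivariance $U_\alpha\leq U'_\alpha$ for all $\alpha\in\Phi=\Phi'$.

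It follows that $B_\pm\leq B'_\pm$. Since $G=B_\pm NB_\pm$ and $B'_\pm\cap N=T$, we get $B_\pm=B'_\pm$. Hence, for each $s\in S$,
$$T\ltimes U_{\alpha_s}=B_+\cap sB_-s^{-1}=B'_+\cap sB'_-s^{-1}=T\ltimes U'_{\alpha_s}.$$
As $U_{\alpha_s}\leq U'_{\alpha_s}$, these two groups coincide. Conjugating by $N$, we obtain $U_\alpha=U'_\alpha$ for all $\alpha\in\Phi$.
\end{proof}

\begin{proof}[Proof of the corollary]
An infinite Kac-Moody group over a finite field is of non-spherical type, and its bounded subgroups are its finite subgroups (Section~\ref{sect:finite}). So every isomorphism between two such groups satisfies the hypothesis of the theorem.
\end{proof}

\end{document}
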